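# Rare resetting in a system with quenched disorder: exact reset-length distributions and growth laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle that hops on a disordered one-dimensional lattice and is reset at random times was recently proposed as a model of microtubule catastrophes. Analytical results exist only for a bias so strong that the disorder can be ignored. We determine the limit of rare resetting at any bias, for resets to the initial position and to a uniformly chosen intermediate position. The scaled reset-length and steady-state distributions depend on the disorder through a single exponent $\kappa$. For Gamma resetting times of integer shape $n\ge2$ and resets to the initial position, the limiting reset length is Gamma distributed if and only if $\kappa\ge1$, and we give the distributions that replace it otherwise. Uniform resets make the particle revisit the same traps. For exponential resetting and $0<\kappa<1$ we solve this case explicitly. The ratio of the mean reset lengths of the two protocols is $2\kappa[\psi(2)-\psi(\kappa)]/(2-\kappa)$, whereas annealed disorder gives 2. Finally, we find the growth of the mean displacement for every power-law resetting exponent. The $\log^2t$ law inferred from simulations is not asymptotic: at the reported parameters the growth is $t^{1/10}$.

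## I. Introduction

Stochastic resetting produces nonequilibrium steady states, which are usually computed from the propagator of the process without resets [1]. With quenched disorder this propagator is not known explicitly. Partial resets add a second difficulty, because successive runs start at different places in the same landscape and are correlated through it.

Verma, Banerjee, Gupta and Nandi [2] studied this situation for a walk with random site-dependent hopping probabilities, motivated by microtubule experiments [3]. For a strong bias and resets to the initial position, they derived the reset-length and steady-state distributions by treating the velocity as constant. Their results for weaker bias and for resets to a uniform position are numerical. They found that a weaker bias changes the shape of the reset-length distribution, and they reported $\log^2t$ growth under power-law resetting with exponent $\alpha=1.9$. They left open the comparison of quenched and annealed disorder.

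Related exact results concern resetting on random combs [4] and power-law resetting of diffusion and continuous-time random walks [5,6]. Uniform catastrophes have been studied in population models without quenched disorder [7,8]. The disordered walk without resets is well understood [9–14], and we use its limit theorems as input.

We prove three results.

1. Theorem 1 gives the rare-resetting limit for both protocols, including the sample-to-sample fluctuations and all averaged moments.
2. Theorem 2 solves the uniform protocol explicitly for exponential resetting when traps dominate.
3. Theorem 3 gives the mean displacement under power-law resetting, with its amplitude, and decides when the $\log^2t$ law holds.

For resets to the initial position, the results follow from the known limit theorems, renewal theory and a moment bound. Most of the work concerns the uniform protocol, whose runs are not independent.

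Section II defines the model. Section III A treats Gamma resetting, Sec. III B exponential and power-law resetting, and Sec. III C the role of disorder. Section IV concludes. The appendices state the results we quote and prove Theorem 1.

## II. The model

A particle starts at the origin. From site $i$ it hops left with probability $p_i$ and right with probability $q_i=1-p_i$. The $p_i\in(0,1)$ are independent, identically distributed and fixed in time. We write $P^z$ and $E^z$ for probability and expectation in a fixed sample with starting site $z$, and $\langle\cdot\rangle$ for the average over samples. The walk without resets is $X_t$.

Let $\rho=p_i/q_i$. We assume that $\ln\rho$ is integrable and non-lattice, and we orient the lattice so that $\langle\ln\rho\rangle\le0$. The exponent $\kappa$ is the positive root of
$$\langle\rho^\kappa\rangle=1 .\tag{1}$$
Table I lists the classes of disorder and the distance $a(t)$ travelled in time $t$. The constant $c>0$ depends on the disorder and is fixed in Appendix A.

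**Table I.** Classes of disorder.

| Class | Hypothesis | $a(t)$ |
|---|---|---|
| $\kappa>1$ | $\langle\rho\rangle<1$ (we set $\kappa=\infty$ if Eq. (1) has no root) | $vt$, with $v=\frac{1-\langle\rho\rangle}{1+\langle\rho\rangle}$ |
| $\kappa=1$ | $\langle\rho\ln\rho\rangle<\infty$ | $ct/\ln t$ |
| $0<\kappa<1$ | $\langle\rho^\kappa\ln\rho\rangle<\infty$ | $ct^\kappa$ |
| $\kappa=0$ | $\langle\ln\rho\rangle=0$, with $\ln\rho$ bounded | $\ln^2t/\langle\ln^2\rho\rangle$ |

Reference [2] takes a density proportional to $p^{-1-\lambda}$ on $[p_l,p_u]$. Its cases are classified as follows.

- The strongly biased interval $[0.03,0.1]$ has $\kappa=\infty$.
- The less biased interval $[0.36,0.64]$ is symmetric under $p\leftrightarrow q$, and $p^{-1-\lambda}\rho^{1+\lambda}=q^{-1-\lambda}$. Hence $\kappa=1+\lambda$ exactly, which is $3.1$ for the value $\lambda=2.1$ used there.
- For $p_u=1$, the average $\langle\rho^s\rangle$ is finite for $s<1$ and diverges as $s\to1$. The untruncated model therefore has $0<\kappa<1$ whenever it drifts to the right.

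The intervals between resets are independent copies of $\tau=\lceil\theta/r\rceil$, where $\theta$ has a positive density on $(0,\infty)$ and finite moments of all orders. Gamma resetting corresponds to the density $\theta^{n-1}e^{-\theta}/\Gamma(n)$. We denote by $\theta^*$ a variable with density $P(\theta>u)/E\theta$. Power-law intervals are treated separately in Sec. III B.

Let $Y$ and $Z$ be the positions just before and just after a reset. The reset length is $|Y|$. For resets to the *initial position*, $Z=0$. For resets to a *uniform position*, $Z$ is uniform on the integers between $0$ and $Y$, both included.

## III. Results

### A. Resetting: microtubule catastrophes

We measure time in units of $1/r$ and length in units of $N=\lceil a(1/r)\rceil$. As $r\to0$, a run of duration $\theta$ that starts at $y$ ends at a point $\Xi(y,\theta)$, which takes one of three forms.

**Uniform motion** ($\kappa\ge1$). Here $\Xi(y,\theta)=y+\theta$.

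**Directed traps** ($0<\kappa<1$) [13,14]. Traps have positions $x_j\in\mathbb R$ and mean waiting times $w_j>0$. They form a Poisson process of intensity $\pi^{-1}\sin(\pi\kappa)\,w^{-1-\kappa}\,dx\,dw$. Then
$$S(y,x)=\sum_{y<x_j\le x}w_je_j,\qquad \Xi(y,\theta)=\inf\{x>y:S(y,x)>\theta\}.\tag{2}$$
The traps are quenched. The standard exponential variables $e_j$ are independent and are drawn anew for each run.

**Sinai valleys** ($\kappa=0$). The landscape is a two-sided Brownian motion. The endpoint $\Xi(y,\theta)=b(y)$ is the bottom of the valley of depth at least 1 that contains $y$ (Appendix A).

**Theorem 1.** *For all small $r$ and almost every sample, each protocol has a unique stationary law of $Y$ and a unique steady-state law of the position. After division by $N$, these sample-dependent laws converge in distribution, as $r\to0$, to the laws in the limiting landscape of the following variables.*

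*(a) For resets to the initial position: $L_0=\Xi(0,\theta)$ and $\Xi(0,\theta^*)$, respectively.*

*(b) For resets to a uniform position: $L_u$ and $\Xi(UL_u,\theta^*)$, respectively. Here $U$ is uniform on $(0,1)$, and the law of $L_u$ is the unique solution, in the given landscape, of*
$$L_u\overset{d}{=}\Xi(UL_u,\theta).\tag{3}$$
*On the right, $U$, $L_u$, $\theta$ and the new run are independent given the landscape.*

*All disorder-averaged moments converge, and their limits are finite.*

The proof is in Appendices B and C. We now work out the limits.

#### Reset length distribution

*Resetting to the initial position.* For $\kappa\ge1$ we have $L_0=\theta$. The Gamma law derived in Ref. [2] for a strong bias thus holds, as $r\to0$, throughout this class, however frequent the backward steps are. The class contains the less biased case of Ref. [2]. The change of shape from $n=3$ to $n=1.39$ found there at mean resetting time 500 is therefore a finite-rate effect.

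For $0<\kappa<1$, averaging over the Poisson process gives $\langle Ee^{-sS(0,x)}\rangle=e^{-xs^\kappa}$. The averaged law of $L_0$ is then that of $[\theta/S(0,1)]^\kappa$. The stable law has $\langle ES(0,1)^{-m\kappa}\rangle=\Gamma(1+m)/\Gamma(1+m\kappa)$, so for real $m\ge0$
$$\langle EL_0^m\rangle=\frac{\Gamma(1+m)\,\Gamma(n+m\kappa)}{\Gamma(n)\,\Gamma(1+m\kappa)}.\tag{4}$$

For integer $n$ this equals $\Gamma(1+m)\prod_{j=1}^{n-1}(1+m\kappa/j)$. The operator $\mathcal Df=-(xf)'$ multiplies the $m$th moment of $f$ by $m$. By uniqueness of the Mellin transform, the averaged density is
$$\mathcal P(x)=\prod_{j=1}^{n-1}\Big(1+\frac\kappa j\mathcal D\Big)e^{-x}.\tag{5}$$
For $n\ge2$ this is $e^{-x}$ times a nonconstant polynomial whose constant term is $\prod_j(1-\kappa/j)>0$. It is therefore not a Gamma density.

For the microtubule value $n=3$,
$$\mathcal P(x)=\tfrac12\big[(1-\kappa)(2-\kappa)+3\kappa(1-\kappa)x+\kappa^2x^2\big]e^{-x}.\tag{6}$$
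The effective shape $n_{\rm eff}=\text{mean}^2/\text{variance}$ obeys
$$1+\frac1{n_{\rm eff}}=\frac{8(1+2\kappa)}{(1+\kappa)(2+\kappa)^2},\tag{7}$$
and increases from 1 to 3 as $\kappa$ goes from 0 to 1.

For $\kappa=0$ the scaled reset length is $|b(0)|$, whatever the law of $\theta$. It has the Kesten–Golosov density [12]
$$\mathcal P(x)=\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}e^{-(2k+1)^2\pi^2x/8}.\tag{8}$$
This density equals 1 at the origin and has mean $5/6$, so it is not a Gamma density either.

*Resetting to a uniform position.* For $\kappa\ge1$, Eq. (3) is a classical random affine equation [15]. The Laplace transforms $f$ of $L_u$ and $g$ of $\theta$ satisfy $f(s)=g(s)s^{-1}\int_0^sf$. Integration gives
$$f(s)=g(s)\exp\Big[-\int_0^s\frac{1-g(u)}u\,du\Big].\tag{9}$$
The $m$th cumulant of $L_u$ thus exceeds that of $\theta$ by $E\theta^m/m$. For $n=3$ the first three cumulants are 6, 9 and 26. A Gamma law with the same mean and variance has shape 4 and third cumulant 27. The limit is close to a Gamma law, in line with the fit of Ref. [2] for strong bias, but it is not one.

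For $\kappa=0$, the segment from $0$ to $b(0)$ lies in one valley. Hence $L_u=b(0)$ solves Eq. (3), and Eq. (8) holds for both protocols. For $0<\kappa<1$ and $n=1$, Eq. (3) is solved in Theorem 2.

#### Steady state distributions

Consider resets to the initial position. For $\kappa\ge1$ the limiting density is that of $\theta^*$, namely $\Gamma(n,x)/\Gamma(n+1)$. This extends Eq. (4) of Ref. [2] to the whole class, with the length scale of Table I.

For $0<\kappa<1$ and integer $n$, we use $E(\theta^*)^s=\Gamma(n+1+s)/[(1+s)\,n!]$. The averaged moments become $\Gamma(1+m)\prod_{j=2}^n(1+m\kappa/j)$, so
$$\mathcal P_{\rm st}(x)=\prod_{j=2}^{n}\Big(1+\frac\kappa j\mathcal D\Big)e^{-x}.\tag{10}$$
For $\kappa=0$ the absolute displacement has the density (8) under both protocols.

### B. Other resetting time distributions

**Exponential resetting.** Let $0<\kappa<1$ and $n=1$. Define
$$G(x)=\prod_{0<x_j\le x}\frac1{1+w_j},\qquad I=\int_0^\infty G(x)\,dx .$$
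The process $-\ln G$ has stationary independent nonnegative increments. The Poisson average gives $\langle G(x)^s\rangle=e^{-x\Phi(s)}$, where
$$\Phi(s)=\frac{\sin\pi\kappa}\pi\int_0^\infty\frac{1-(1+w)^{-s}}{w^{1+\kappa}}\,dw=\frac{\Gamma(s+\kappa)}{\Gamma(1+\kappa)\Gamma(s)}.\tag{11}$$
The integral reduces to a Beta function after one integration by parts. In particular, $\langle I\rangle=1/\Phi(1)=1$.

**Theorem 2.** *(a) In almost every landscape, $P(L_0>x)=G(x)$, and*
$$P(L_u\in dx)=\frac xI\,P(L_0\in dx).\tag{12}$$

*(b) Let $\eta_1,\eta_2,\dots$ be independent exponential variables with rates $\Phi(1),\Phi(2),\dots$. For any measurable $\varphi$ bounded in modulus by a polynomial,*
$$\langle E\varphi(UL_u)\rangle=\lim_{M\to\infty}\sum_{k=1}^M(-1)^{k-1}\binom Mk\gamma_k,\qquad \gamma_k=\frac1k\sum_{j=1}^kE\varphi(\eta_j+\dots+\eta_k).\tag{13}$$

*(c) With $\psi=\Gamma'/\Gamma$, the ratio of the averaged mean reset lengths of the two protocols tends, as $r\to0$, to*
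$$R(\kappa)=\frac{\langle EL_u\rangle}{\langle EL_0\rangle}=\frac{2\kappa}{2-\kappa}\big[\psi(2)-\psi(\kappa)\big],\qquad 1<R(\kappa)<2.\tag{14}$$

Since $EL_u^m=(m+1)E(UL_u)^m$ for all real $m\ge0$, part (b) determines the whole averaged law of $L_u$. This law is also the steady state, because $\theta^*$ and $\theta$ have the same distribution here. Part (a) is the analogue for a trap landscape of the stationary laws known for deterministic growth with catastrophes [8].

*Proof.* (a) For $x\ge y\ge0$, Eq. (2) gives
$$P(\Xi(y,\theta)>x)=Ee^{-S(y,x)}=G(x)/G(y).$$
So $L_0$ has the law $\nu=-dG$, whose mean is $I$. If $L$ has the law $x\nu(dx)/I$, then $UL$ has the density $\int_{x>y}\nu(dx)/I=G(y)/I$. One further run produces the law
$$\int_0^xdy\,\frac{G(y)}I\,\frac{\nu(dx)}{G(y)}=\frac{x\,\nu(dx)}I .$$
This solves Eq. (3), and the solution is unique by Theorem 1.

(b) We need $\langle F\rangle$, where $F=I^{-1}\int_0^\infty\varphi G\,dx$. The obstacle is the random denominator. We first compute $\langle FI^k\rangle$ for integers $k\ge1$, where it cancels.

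For $y_1>\dots>y_k>y_{k+1}=0$, independence of the increments gives
$$\langle G(y_1)\cdots G(y_k)\rangle=\prod_{i=1}^ke^{-\Phi(i)(y_i-y_{i+1})}.$$
Write $I^k$ and $FI^k$ as $k$-fold integrals and order the variables. After normalization, the gaps $y_i-y_{i+1}$ are distributed as the $\eta_i$. The argument of $\varphi$ is each $y_j$ with equal weight. Therefore
$$\langle I^k\rangle=\frac{k!}{\Phi(1)\cdots\Phi(k)},\qquad \langle FI^k\rangle=\gamma_k\langle I^k\rangle.\tag{15}$$

Bertoin and Yor [16] proved that, for the exponential functional $I$ of any subordinator, there is an independent variable $J>0$ such that $IJ$ is standard exponential. We include $J$ in the average. Since $\langle I^k\rangle\langle J^k\rangle=k!$, Eq. (15) gives $\langle F(IJ)^k\rangle=k!\,\gamma_k$ for $k\ge1$.

The Laguerre polynomials $\Lambda_M(x)=\sum_{k=0}^M\binom Mk(-x)^k/k!$ are orthonormal for the exponential law. Also, $\langle F^2\rangle\le\langle E\varphi(UL_u)^2\rangle<\infty$ by Theorem 1. Bessel's inequality then forces
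$$\langle F\Lambda_M(IJ)\rangle=\langle F\rangle+\sum_{k=1}^M(-1)^k\binom Mk\gamma_k\longrightarrow0,$$
which is Eq. (13).

(c) Moments converge by Theorem 1, and $\langle EL_0\rangle=\langle I\rangle=1$. So $R/2$ is given by Eq. (13) with $\varphi(x)=x$, for which $\gamma_k=k^{-1}\sum_{i\le k}i/\Phi(i)$. Equation (11) and an integration by parts give
$$\frac i{\Phi(i)}=\kappa i\int_0^1u^{i-1}(1-u)^{\kappa-1}du=\kappa+\kappa(1-\kappa)\int_0^1\frac{1-u^i}{(1-u)^{2-\kappa}}\,du .$$
Summing the geometric series yields
$$\gamma_k=\kappa+\kappa(1-\kappa)\int_0^1\Big[1-\frac u{1-u}\int_u^1\zeta^{k-1}d\zeta\Big]\frac{du}{(1-u)^{2-\kappa}} .$$

The binomial sum in Eq. (13) preserves constants. It replaces $\zeta^{k-1}$ by $[1-(1-\zeta)^M]/\zeta$, which increases with $M$ from $1$ to $1/\zeta$. The square bracket therefore decreases from $1-u$ to
$$1+\frac{u\ln u}{1-u}=\sum_{k\ge1}\frac{(1-u)^k}{k(k+1)} .$$
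By dominated convergence,
$$\frac R2=\kappa+(1-\kappa)\sum_{k\ge1}\frac1{k(k+1)}\,\frac{\kappa}{k+\kappa-1}=\sum_{k\ge1}\frac\kappa{(k+1)(k+\kappa-1)}.\tag{16}$$
The second equality uses $\sum_k1/[k(k+1)]=1$. Partial fractions turn the last sum into the formula in Eq. (14). The first sum lies strictly between $1/2$ and $1$, which gives the bounds. ∎

**Power law resetting.** Now let $P(\tau>t)=\min\{1,(T_0/t)^\alpha\}$ for integer $t$, with resets to the initial position. Put $\mu=E\tau$ and $\beta=\min(\kappa,1)$. Let $\Delta(t)$ be the disorder-averaged mean absolute displacement, and let $\delta(t)=\langle E^0|X_t|\rangle$ be its value without resets. We write $\simeq$ when the ratio of two quantities tends to 1. Appendix B shows that
$$\frac{\delta(t)}{a(t)}\to\begin{cases}1,&\kappa\ge1,\\ 1/\Gamma(1+\kappa),&0<\kappa<1,\\ 5/6,&\kappa=0.\end{cases}\tag{17}$$

**Theorem 3.** *For $\alpha>1+\beta$, $\Delta(t)$ has a finite limit. Otherwise, as $t\to\infty$,*
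$$\Delta(t)\simeq\begin{cases}
\dfrac{\Gamma(1-\alpha+\beta)}{\Gamma(1-\alpha)\Gamma(1+\beta)}\,\delta(t),&0<\alpha<1,\\[2mm]
\delta(t)/3,&\alpha=1,\ \kappa=0,\\[1mm]
\delta(t)/(\beta\ln t),&\alpha=1,\ \kappa>0,\\[1mm]
\dfrac{T_0^\alpha\,t^{1-\alpha}\,\delta(t)}{\mu(1+\beta-\alpha)},&1<\alpha<1+\beta,\\[2mm]
(T_0^\alpha/\mu)\,t^{-\beta}\delta(t)\ln t,&\alpha=1+\beta,\ \kappa\ne0,1,\\[1mm]
(cT_0^2/\mu)\ln\ln t,&\alpha=2,\ \kappa=1 .
\end{cases}\tag{18}$$
*In particular, $\Delta(t)$ is of order $\ln^2t$ if and only if $\kappa=0$ and $\alpha\le1$, for any $T_0$.*

*Proof.* As in Refs. [5,6], we condition on the time $A_t$ since the last reset. Let $u_t$ be the probability of a reset at time $t$, with $u_0=1$. The resetting times are independent of the walk and the disorder, so
$$\Delta(t)=E\,\delta(A_t)=\sum_{j=0}^tu_{t-j}h_j,\qquad h_j=P(\tau>j)\,\delta(j).\tag{19}$$

For $\alpha<1$, the Dynkin–Lamperti theorem [17] states that $A_t/t$ converges to the Beta$(1-\alpha,\alpha)$ law. By Eq. (17), $\delta$ is regularly varying with index $\beta$, and $\delta(j)/\delta(t)$ is bounded for $j\le t$. Hence $\Delta(t)/\delta(t)$ tends to the $\beta$th moment of this Beta law. This is the first line of Eq. (18).

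For $\alpha>1$ the renewal theorem gives $u_t\to1/\mu$. For $\alpha=1$, Erickson's theorem [18] gives $u_t\simeq1/\sum_{j\le t}P(\tau>j)\simeq1/(T_0\ln t)$. In both cases $u_t$ is slowly varying.

The sequence $h_t$ is regularly varying. Hence so is $H_t=\sum_{j\le t}h_j$, and $th_t=O(H_t)$. In Eq. (19), the terms with $j\le(1-\epsilon)t$ sum to $[1+o(1)]u_tH_{(1-\epsilon)t}$. The remaining terms sum to
$$O\Big(h_t\sum_{i\le\epsilon t}u_i\Big)=O(\epsilon u_tH_t).$$
Letting $\epsilon\to0$ gives $\Delta(t)\simeq u_tH_t$. Summing $h_j\simeq T_0^\alpha j^{-\alpha}\delta(j)$ with Eq. (17) gives all the other cases. ∎

Both disorder distributions simulated in Ref. [2] have $\kappa>1$. At $\alpha=1.9$, Theorem 3 gives
$$\Delta(t)\simeq\frac{10\,v\,T_0^{1.9}}{\mu}\;t^{1/10}.\tag{20}$$

This formula also suggests why a $\log^2t$ fit worked. Plotted against $\ln^2t$, the function $t^{2-\alpha}$ has slope proportional to $t^{2-\alpha}/\ln t$ and an inflection point at $\ln t=1/(2-\alpha)$. For $\alpha=1.9$ the inflection is at $t\approx2\times10^4$, close to the simulation time $10^4$. The slope changes by only about 6% between $t=10^3$ and $t=10^4$.

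### C. Role of disorder and comparison of the protocols

Suppose that the disorder is annealed, in the sense that all $p_i$ are redrawn after each reset. Under uniform resets, stationarity gives
$$\langle EY\rangle=\tfrac12\langle EY\rangle+\langle E^0X_\tau\rangle .$$
The mean of $Y$ is then exactly twice its value for resets to the initial position, at every $r$.

Quenched disorder gives the same limiting ratio of mean reset lengths only for $\kappa\ge1$. Below that threshold the ratio is strictly smaller. For example, $R(1/2)=\frac23(1+2\ln2)\approx1.59$. A deep trap that ends one run still lies ahead of the particle after a partial reset, and it tends to end the next run too.

The same threshold governs self-averaging. For $\kappa\ge1$ the limits in Theorem 1 do not depend on the sample. For $0<\kappa<1$ and exponential resets to the initial position, the scaled mean reset length in a given landscape is $I$. By Eq. (15) its relative variance is $(1-\kappa)/(1+\kappa)$. Fluctuations of this kind are known for directed walks without resets [19]. Table II collects the comparison.

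**Table II.** Limits as $r\to0$.

| Property | $\kappa\ge1$ | $0<\kappa<1$ | $\kappa=0$ |
|---|---|---|---|
| Reset length, initial position | law of $\theta$ | Eqs. (4)–(6) | Eq. (8) |
| Reset length, uniform position | Eq. (9) | Eq. (3); for $n=1$, Eqs. (12), (13) | Eq. (8) |
| Ratio of mean lengths, $n=1$ | 2 | Eq. (14) | 1 |
| Limit depends on the sample | no | yes | yes |

## IV. Discussion and Conclusion

We have determined the rare-resetting limit of the disordered hopping model in the ballistic, marginal, trap-dominated and Sinai classes, for both resetting protocols.

The results refine the microtubule interpretation of Ref. [2]. For resets to the initial position and $\kappa\ge1$, detachment events change the shape of the catastrophe-length distribution only at a finite resetting rate. A change of shape that survives in long growth phases requires $\kappa<1$. In the trap-dominated class, Eqs. (7) and (14) relate dimensionless observables to $\kappa$ with no other parameter.

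Under power-law resetting, $\log^2t$ growth occurs only if the walk without resets already has it. For a walk with a drift, the borderline between a power law and saturation is $\ln t$, or $\ln\ln t$ at $\kappa=1$.

All three theorems are asymptotic. We give no rate of convergence, so we do not predict the fitted parameters of Ref. [2] at finite $r$. For $0<\kappa<1$, uniform resets and $n\ne1$, Eq. (3) characterizes the limit, but we have not solved it in closed form. The first-passage distributions of Ref. [2] are not treated here.

## Appendix A: The disordered walk without resetting

Let $T_x$ be the first time at which the walk started at $0$ reaches $x$. Define the potential by $V(0)=0$ and $V(i)-V(i-1)=\ln\rho_i$. We use the following known results. Unless a sample is fixed, probabilities refer to the averaged measure $\langle P^0\rangle$.

**(A1)** If $\langle\ln\rho\rangle<0$, then $X_t\to+\infty$ almost surely. If $\langle\rho\rangle<1$, then $X_t/t\to v$ almost surely [9]. If $\kappa=1$, there is $c>0$ such that $X_t/a(t)\to1$ and $T_x/(x\ln x)\to1/c$ in probability [10].

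**(A2)** Let $0<\kappa<1$. For a suitable $c>0$, the law in a fixed sample of the path $x\mapsto rT_{\lfloor xN\rfloor}$, $x\ge0$, converges in distribution to the law of $x\mapsto S(0,x)$ given the traps [13]. Path space carries the Skorokhod $M_1$ topology, and the choice of $c$ normalizes the trap intensity. Moreover, $X_t/a(t)$ converges in law to $S(0,1)^{-\kappa}$ [10].

**(A3)** Let $W$ be a standard two-sided Brownian motion. Call $x$ a barrier if it maximizes $W$ on an interval at both ends of which $W\le W(x)-1$. Almost surely the barriers form a locally finite set, unbounded on both sides and not containing $0$ [20]. The valleys are the intervals between consecutive barriers, and $b(y)$ minimizes $W$ on the valley containing $y$. For $\kappa=0$, put $W_t(x)=V(\lfloor xa(t)\rfloor)/\ln t$. Then $(W_t,X_t/a(t))$ converges in law to $(W,b(0))$, and $|b(0)|$ has the density (8) [11,12].

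## Appendix B: Moment bounds and existence of the steady state

Let $M_t=\max_{s\le t}|X_s-X_0|$.

**Lemma 1.** *For every $m\ge1$ there is $C_m$ such that $\langle E^0M_t^m\rangle\le C_ma(t)^m$ for all large $t$.*

*Proof.* We first show that $M_t/a(t)$ is tight. For $\kappa>1$, use $M_t\le t$. For $0<\kappa\le1$, the limits of $T_x$ in (A1) and (A2) control the maximum, and $\inf_sX_s$ is almost surely finite.

For $\kappa=0$, the gambler's ruin formula shows that an excursion from $0$ reaches $\ell>0$ with probability at most $1/\sum_{i=0}^{\ell-1}e^{V(i)}$. Hence
$$P^0(T_\ell\le t)\le t\exp\Big[-\max_{0\le i<\ell}V(i)\Big].$$
Take $\ell=\lceil Ca(t)\rceil$. By Donsker's theorem, the probability that this maximum exceeds $2\ln t$ tends to $P(\max_{[0,C]}W>2)$, which is close to 1 for large $C$. The negative direction is symmetric.

By tightness we can fix $C$ so that $\ell=\lceil Ca(t)\rceil$ satisfies $\langle P^0(M_t\ge\ell)\rangle\le\frac12$ for all large $t$. To reach $2k\ell$ by time $t$, the walk must pass from $(2j-1)\ell$ to $2j\ell$ within $t$ steps for each $j\le k$. The strong Markov property gives
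$$P^0(T_{2k\ell}\le t)\le\prod_{j=1}^kP^{(2j-1)\ell}(M_t\ge\ell).$$
The $j$th factor depends only on the sites strictly between $(2j-2)\ell$ and $2j\ell$, so the factors are independent. Counting both directions, $\langle P^0(M_t\ge2k\ell)\rangle\le2^{1-k}$. This bounds every moment. ∎

Lemma 1 makes $|X_t|/a(t)$ uniformly integrable. Together with (A1)–(A3), this proves Eq. (17).

Let $\tau^*$ be the stationary time since the last reset, with $P(\tau^*=j)=P(\tau>j)/E\tau$. As $r\to0$, the variables $r\tau$ and $r\tau^*$ converge in law to $\theta$ and $\theta^*$, and all their moments stay bounded. Lemmas 2 and 3 use only these properties and independence from the walk, so they also hold with $\tau^*$ in place of $\tau$.

Under uniform resets, the starting point of a run depends on the disorder. We therefore need a bound that holds for all starting points of one sample at once.

**Lemma 2.** *Fix $m\ge2$. There is a sample-dependent $B_r\ge0$, with $\langle B_r\rangle$ bounded as $r\to0$, such that*
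$$E^z|X_\tau|^m\le\tfrac32|z|^m+B_rN^m\quad\text{for all }z\in\mathbb Z.\tag{B1}$$

*Proof.* Choose $C$ such that $(x+y)^m\le\frac54x^m+Cy^m$ for all $x,y\ge0$. Put $d(z)=CN^{-m}E^zM_\tau^m$. Then Eq. (B1) holds with
$$B_r=\sup_z\big[d(z)-\tfrac14|z/N|^m\big].$$

For small $r$ and $t\ge1/r$ we have $a(t)\le rt\,a(1/r)$. Since $M_t$ increases with $t$, Lemma 1 and Jensen's inequality give $\langle d(z)^2\rangle\le\text{const}\times E(1+r\tau)^{2m}$. This is bounded uniformly in $z$ and in small $r$.

A walk started at $z\in[jN,(j+1)N]$ stays within distance $N$ of $z$ until it hits an endpoint of this interval. By the strong Markov property,
$$d(z)\le C'\big[1+d(jN)+d((j+1)N)\big],$$
where $C'$ depends only on $m$. For both $i=j$ and $i=j+1$ we have $|z/N|\ge(|i|-1)_+$. Consequently,
$$B_r\le C'+\sum_{i\in\mathbb Z}\big[C'd(iN)-\tfrac18(|i|-1)_+^m\big]_+ .$$
The terms with $|i|\le1$ have bounded averages. For the others, the inequality $(x-y)_+\le x^2/(4y)$ gives averages of order $(|i|-1)^{-m}$, which are summable. ∎

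Consider the uniform protocol, and let $Z$ and $Z'$ be successive positions after resets. The ratio $|Z'|/|Y|$ lies in $[0,1]$ and has mean $\frac12$ when $Y\neq0$. Hence $E(|Z'|^m\mid Y)\le\frac12|Y|^m$, and
$$E(|Z'|^m\mid Z=z)\le\tfrac34|z|^m+\tfrac12B_rN^m .$$
The state $0$ can be reached in one step from every state. By the Foster–Lyapunov criterion, the chain converges to a unique stationary law, and
$$E|Z|^m\le2B_rN^m,\qquad E|Y|^m\le4B_rN^m.\tag{B2}$$

The full process regenerates at each reset to $0$. Its cycles have finite mean by Wald's identity, and they are aperiodic because $P(\tau=1)>0$. The renewal theorem and the cycle formula give the steady state
$$P_{\rm st}(x)=\frac1{E\tau}\sum_zP(Z=z)\sum_{j\ge0}P(\tau>j)\,P^z(X_j=x).\tag{B3}$$
This is the law after a run of duration $\tau^*$ started from $Z$. For resets to the initial position, Eqs. (B2) and (B3) hold with $Z=0$.

Combining Eq. (B2) with Lemma 2 for $\tau^*$, we conclude that every averaged moment of the scaled laws in Theorem 1 is bounded as $r\to0$.

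## Appendix C: Proof of Theorem 1

Let $K_r(y)$ be the law of $X_\tau/N$ in a fixed sample, for the walk started at $\lfloor yN\rfloor$. Let $K(y)$ be the law of $\Xi(y,\theta)$ in the limiting landscape. We write $Kf(y)$ for the integral of $f$ against $K(y)$.

**Lemma 3.** *The family $(K_r(y))_{y\in\mathbb Q}$ converges in distribution to $(K(y))_{y\in\mathbb Q}$. The convergence holds jointly with that of the corresponding family for $\tau^*$.*

*Proof.* It suffices to treat finitely many $y$. For $\kappa\ge1$, (A1) and translation invariance give $(X_\tau-X_0)/N-r\tau\to0$ in probability, which proves the claim.

For $0<\kappa<1$, translate the leftmost $y$ to the origin. Let $\bar X$ denote the running maximum. For $x>y$, the strong Markov property gives
$$P^{\lfloor yN\rfloor}\big(\bar X_\tau\ge\lfloor xN\rfloor\big)=P^0\big(T_{\lfloor xN\rfloor}-T_{\lfloor yN\rfloor}\le\tau\big).$$
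Almost surely no trap lies at a rational point, and $S(y,x)$ has no atoms given the traps. By (A2), the right sides converge in distribution to $P(S(y,x)\le\theta)$. This convergence is joint over rational $x,y$ and over $\tau,\tau^*$. It proves the claim with $\bar X_\tau$ in place of $X_\tau$.

It remains to bound $\bar X_\tau-X_\tau$, and we may take $y=0$. Put $\ell=\lceil\epsilon N\rceil$, and suppose that $\bar X_\tau\le CN$ and $\bar X_\tau-X_\tau\ge2\ell$. Then the walk has retreated by $\ell$ after first reaching one of at most $C/\epsilon+1$ multiples of $\ell$. Each such event has averaged probability at most $\langle P^0(\inf_sX_s\le-\ell)\rangle$, which tends to 0 by (A1). Since $\bar X_\tau/N$ is tight, $(\bar X_\tau-X_\tau)/N\to0$ in probability.

For $\kappa=0$, we have $\ln\tau/\ln(1/r)\to1$ in probability. Thus $W_\tau-W_{1/r}\to0$ locally uniformly in probability, and likewise for $\tau^*$. By (A3) and translation invariance, $(W_{1/r},X_\tau/N)$ converges in law to $(W,b(y))$ for the walk started at $\lfloor yN\rfloor$. Because $b(y)$ is a function of $W$, this convergence holds jointly for any finite number of walks in the same sample. Taking two independent walks from each starting point shows that the laws $K_r(y)$ converge jointly to the point masses at $b(y)$. ∎

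Lemma 3 at $y=0$, together with Eq. (B3), proves part (a). We prove part (b) in three steps.

*Step 1: monotonicity and continuity.* Let $z\le z'$. If $z'-z$ is even, run the two walks independently until they meet, and together afterwards. They remain ordered. If $z'-z$ is odd, let the lower walk take one extra step first. In both cases $X^z_t\le X^{z'}_t+1$ for all $t$. Hence, for bounded increasing Lipschitz $f$ and $y\le y'$,
$$K_rf(y)\le K_rf(y')+O(1/N).\tag{C1}$$

The limit $Kf$ is continuous outside a countable set that does not contain $0$. For $\kappa\ge1$ this set is empty, and for $\kappa=0$ it consists of the barriers. For $0<\kappa<1$ it consists of the trap positions, since $S$ is strictly increasing in $x$ and so has a continuous inverse.

*Step 2: every limit solves Eq. (3).* Let $\nu_r$ be the stationary law of $Y/N$. By Eq. (B2), these random measures are tight. From any sequence $r\to0$, extract a subsequence along which $\nu_r$ converges in distribution jointly with the families of Lemma 3. By the Skorokhod representation, we may assume that the convergence is almost sure. Call the limit $\nu_\infty$.

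Let $y_r\to y$, where $Kf$ is continuous at $y$. Comparing with rational points on either side of $y$ by Eq. (C1) gives $K_rf(y_r)\to Kf(y)$.

The law of $Z/N$ converges to that of $UL$, where $L$ has the law $\nu_\infty$. The law of $UL$ has no atoms away from $0$, so it gives no weight to the discontinuities of $Kf$. By the extended continuous mapping theorem, we may pass to the limit in the stationarity equation
$$\int f\,d\nu_r=E\,K_rf(Z/N).$$
This yields $\int f\,d\nu_\infty=E\,Kf(UL)$. Bounded increasing Lipschitz functions determine a law, so $\nu_\infty$ solves Eq. (3). The same argument applied to Eq. (B3) identifies the limiting steady state as the law of $\Xi(UL,\theta^*)$.

*Step 3: uniqueness.* For $\kappa=0$, the point $b(0)$ is absorbing for the chain $y\mapsto b(Uy)$. It is reached in one step with positive probability from every $y$, because $0$ is interior to its valley. An invariant law must therefore be concentrated at $b(0)$.

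For $\kappa>0$ we have $\Xi(y,\theta)>y$. The negative part $L^-$ of any solution is then stochastically bounded by $UL^-$. This forces $L^-=0$, and hence $L>0$.

Suppose that there were two different solutions. The normalized positive and negative parts of their difference would be mutually singular invariant laws. Under each of them, $UL$ has a density that is positive on some interval $(0,\epsilon)$. Their images after one step of the chain therefore share a nonzero component. These images are the two laws themselves, which contradicts their singularity.

All subsequential limits thus coincide, which proves part (b). The averaged laws converge as well. Appendix B bounds all their moments uniformly in $r$, so every averaged moment converges to its finite limiting value. ∎
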